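\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\bV}{\boldsymbol V}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\begin{document}

\title[Twisted Schatten ball intersections and PPT states]{Volume asymptotics of twisted Schatten ball intersections and of PPT states}
\author{Claude}
\date{Autonomous unpublished manuscript}

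\begin{abstract}
We find the exact exponential rate for the volume of an intersection of convex spectral sets that have been moved by deterministic isometries of the matrix space, such as partial transposes. The isometries need only satisfy a norm condition on two Choi matrices, and this condition is necessary for our general formula. For a Schatten $p$-ball and a twisted $q$-ball, the rate is an infimal convolution of the rates of Wang and Zeng through the exponent $2$. We also determine the volume of the quantum states with positive partial transpose, a problem going back to \.Zyczkowski, Horodecki, Sanpera, and Lewenstein in 1998. The ratio of their volume radius to that of all states tends to $0.8745\ldots$, which answers a question of Aubrun and Szarek. The proof rests on the asymptotic freeness of the Hessians of the spectral constraints.
\end{abstract}

\maketitle
\tableofcontents

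\section{Introduction}

How much of one convex body lies inside a multiple of another is a basic question of asymptotic geometric analysis. For $\ell_p^n$ balls it goes back to V.~D.~Milman and was studied by Schechtman and Zinn \cite{SZ90}. For Schatten balls, Kabluchko, Prochno, and Th\"ale \cite{KPT20} located the threshold, and Wang and Zeng \cite{WZ26} found the exponential rates on both sides of it. In these matrix results the two bodies are described by the same eigenvalues, so Weyl's formula reduces the volume to a one-dimensional log-gas.

In this paper, we treat intersections that admit no such reduction. One body constrains the spectrum of $X$ and the other constrains the spectrum of $TX$, where the isometry $T$ does not respect matrix multiplication. The best known example is the set of quantum states with positive partial transpose (PPT), that is, the states passing the entanglement test of Peres \cite{Per96}. The study of its volume was initiated in \cite{ZHSL98}. Aubrun and Szarek \cite{AS06} proved that its volume radius is at least a constant multiple of that of the set of all states, and asked whether the ratio stays bounded away from $1$; see also \cite[Chapter 9]{AS17}. To our knowledge, the exponential rate of the proportion of PPT states had not been determined.

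We begin with the notation. Fix $\beta\in\{1,2\}$, and let $\HH_n$ be the space of real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $n\times n$ matrices. Its scalar product is $\langle A,B\rangle=\tau(AB)$, where $\tau=n^{-1}\mathrm{tr}$. The traceless matrices form a subspace $\HH_n^0$ of dimension $N\sim\beta n^2/2$. Let $\mathbb D^n_{p,\beta}\subset\HH_n$ be the Schatten $p$-ball of volume one. For a probability measure $\mu$ on $\R$, let $\|\mu\|_p$ be the $L^p(\mu)$ norm of the function $x$, and, when $\|\mu\|_1<\infty$, put
$$\Sigma(\mu)=\iint\log|x-y|\,\mu(\mathrm dx)\mu(\mathrm dy).$$
Under the constraint $\|\mu\|_2^2\le s$, the semicircle law maximizes $\Sigma$, with value
$$\sigma(s)=\tfrac12\log s-\tfrac14.$$
Under $\|\mu\|_p\le1$, the unique maximizer is the Ullman law $\nu^{(p)}$, or the arcsine law if $p=\infty$. Write $\Sigma_p=\Sigma(\nu^{(p)})$ and
$$c_{p,q}=e^{\Sigma_p-\Sigma_q},\qquad r_{p,q}=\|\nu^{(p)}\|_q,\qquad t^*_{p,q}=r_{p,q}/c_{p,q},$$
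\begin{equation}\label{eq:I}
\mathcal I_{p,q}(r)=\tfrac12\Sigma_p-\tfrac12\sup\{\Sigma(\mu):\|\mu\|_p\le1,\ \|\mu\|_q\le r\}.
\end{equation}
The function $\mathcal I_{p,q}$ is nonincreasing and is positive exactly for $r<r_{p,q}$. For $p<\infty$, Wang and Zeng \cite{WZ26} computed it explicitly and proved that $\vol(\mathbb D^n_{p,\beta}\cap t\mathbb D^n_{q,\beta})$ has rate $\mathcal I_{p,q}(c_{p,q}t)$ at speed $\beta n^2$.

We extend a linear map on $\HH_n$ or $\HH_n^0$ to $M_n=M_n(\C)$ by complex linearity, and by zero on the orthogonal complement. A linear map $W$ on $M_n$ has coefficients $W_{ab,cd}=(We_{cd})_{ab}$, where $e_{cd}$ are the matrix units. They can be rearranged into two $n^2\times n^2$ matrices
$$W^{(1)}_{ac,bd}=W_{ab,cd},\qquad W^{(2)}_{ad,bc}=W_{ab,cd}.$$
These are the Choi matrices of $W$ and of $W$ composed with the transpose. A sequence of orthogonal maps $T=T_n$ is called \emph{scrambling} if, in operator norm,
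\begin{equation}\label{eq:scr}
\|T^{(1)}\|+\|T^{(2)}\|=o(n).
\end{equation}
The identity and the transpose both preserve spectra, and each makes one term in \eqref{eq:scr} of order $n$. For the partial transpose on $M_{d_1}\otimes M_{d_2}$ the two norms are $d_1$ and $d_2$, so it is scrambling whenever $d_1,d_2\to\infty$. Another example is entrywise multiplication by a symmetric sign matrix with unit diagonal and norm $o(n)$.

Our first result says that a twisted intersection factors through the Hilbert--Schmidt ball.

\begin{theorem}\label{th:ball}
Let $1\le p,q\le\infty$, and let $T$ be a scrambling orthogonal map of $\HH_n$ with $TI=I$. For every $t>0$,
$$\lim_{n\to\infty}\frac1{\beta n^2}\log\vol\bigl(\mathbb D^n_{p,\beta}\cap t\,T\mathbb D^n_{q,\beta}\bigr)=-\mathcal J_{p,q}(c_{p,q}t),$$
where
$$\mathcal J_{p,q}(r)=\inf_{u>0}\bigl\{\mathcal I_{p,2}(u)+\mathcal I_{2,q}(r/u)\bigr\}.$$
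The limit is negative if and only if $t<t^*_{p,2}\,t^*_{2,q}$.
\end{theorem}

We next consider quantum states, with $\beta=2$. Let $\mathcal S_n$ be the set of positive semidefinite matrices of trace one on $\C^{d_1}\otimes\dots\otimes\C^{d_\ell}$, where $n=d_1\cdots d_\ell$. Let $\mathrm{PPT}_n\subset\mathcal S_n$ consist of the states that stay positive semidefinite when any set of factors is transposed. For $m\ge n$, the induced measure $\PP_{n,m}$ is the law of the reduced state of a uniformly random unit vector in $\C^n\otimes\C^m$. It has density proportional to $(\det\rho)^{m-n}$ on $\mathcal S_n$; see \cite{ZS01}. For $\alpha\ge1$, define
$$\phi_\alpha(s)=\sup\Bigl\{\Sigma(\mu)+(\alpha-1)\int\log y\,\mu(\mathrm dy)\Bigr\},$$
where $\mu$ runs over the laws on $[0,\infty)$ with mean $1$ and variance at most $s$.

\begin{theorem}\label{th:ppt}
Fix $\ell\ge2$ and let $\min_jd_j\to\infty$.
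\begin{enumerate}
\item[(i)] \emph{Volume.} Let $k=2^{\ell-1}$, and let $u$ be the unique root of $u^3=k(2u-1)^2$ in $(\frac12,1)$. Then $n^{-2}\log(\vol\mathrm{PPT}_n/\vol\mathcal S_n)$ converges to
$$k\Bigl(\log u-\frac94+\frac5{2u}-\frac3{4u^2}\Bigr)-\frac{k-1}2\log(3u-u^2-1)+\frac{k+1}4.$$
For $\ell=2$ we have $u=0.7127\ldots$, the limit is $-0.1340\ldots$, and
$$\Bigl(\frac{\vol\mathrm{PPT}_n}{\vol\mathcal S_n}\Bigr)^{1/(n^2-1)}\longrightarrow0.8745\ldots.$$
\item[(ii)] \emph{Induced measures.} If $\ell=2$, $m\ge n$, and $m/n\to\alpha\in[1,\infty)$, then
$$\lim\frac1{n^2}\log\PP_{n,m}(\mathrm{PPT}_n)=\sup_{s>0}\{\phi_\alpha(s)+\phi_1(s)-\sigma(s)\}-\phi_\alpha(1/\alpha).$$
The limit is negative if and only if $\alpha<4$.
\end{enumerate}
\end{theorem}

The threshold $\alpha=4$ is due to Aubrun \cite{Aub12}. Part (ii) gives the exact speed and rate in his $0$-$1$ law for $1\le\alpha<4$.

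Both theorems follow from the solution of a class of matrix models without unitary invariance. Let $T_1,\dots,T_k$ be orthogonal maps of $\HH_n^0$. Let $\bV=(V_1,\dots,V_k)$ consist of convex lower semicontinuous functions $\R\to(-\infty,\infty]$ that are finite near $0$. Put
$$U(X)=\sum_{i=1}^k\tau V_i(T_iX),\qquad Z_n(\bV)=\int_{\HH_n^0}e^{-NU(X)}\dd X,$$
where Lebesgue measure is normalized by $\int e^{-N\tau(X^2)/2}\dd X=e^{-3N/4}$. Define
\begin{equation}\label{eq:F}
\FF(\bV)=\sup\Bigl\{\sum_{i=1}^k\Bigl(\Sigma(\mu_i)-\int V_i\dd\mu_i\Bigr)-(k-1)\sigma(s)\Bigr\},
\end{equation}
where the supremum is over $s>0$ and centered laws $\mu_i$ with $\|\mu_i\|_2^2\le s$.

\begin{theorem}\label{th:free}
Suppose that $T_iT_j^*$ is scrambling for all $i\ne j$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $V_1(x)-cx^2$ is convex for some $c>0$;
\item[(b)] $V_1$ is not affine on $\R$, and for each $n$ the function $U$ is invariant under a compact group of orthogonal maps of $\HH_n^0$ with no nonzero fixed vector.
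\end{enumerate}
Then
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1N\log Z_n(\bV)=\FF(\bV).
\end{equation}
Conversely, if $k=2$ and \eqref{eq:main} holds for all $\bV$ satisfying \textup{(a)}, then $T_2T_1^*$ is scrambling.
\end{theorem}

Thus the spectra of $T_1X,\dots,T_kX$ interact only through their common variance. Convexity is used throughout the proof, and we make no claim about the balls with $p<1$ or about difference volumes.

Let us describe the proof and its sources. The Hessian of $X\mapsto\tau V_i(T_iX)$ is an $N\times N$ random matrix. We show that these Hessians, for different $i$, are asymptotically free along the Langevin diffusion. We then combine the Helffer--Sj\"ostrand covariance formula \cite{HS94} with Voiculescu's liberation derivation \cite{Voi99}. The outcome is that each spectrum feels the other constraints only as a linear force, which closes the Schwinger--Dyson equations. Hard constraints are reached by an entropy argument in the spirit of Milman and Pajor \cite{MP00}.

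The freeness of a Wishart matrix from its partial transposes is due to Mingo and Popa \cite{MP19}, and freeness caused by a small covariance is the theme of \cite{BBH23}. Diffusions were used for convex matrix models in \cite{GS09}. For vector spin systems, the principle that suitable deterministic couplings behave like Haar distributed ones appears in \cite{PP95,DLS23,FMWW26}. Related quartic tensor models were analyzed as formal power series in \cite{BDR15}.

Section \ref{sec:pre} collects the tools. In Section \ref{sec:vol} we deduce Theorems \ref{th:ball} and \ref{th:ppt} from Theorem \ref{th:free}. The latter is proved in Section \ref{sec:free}, using the freeness result of Section \ref{sec:hess}.

\section{Preliminaries on matrix maps and Gaussian analysis}\label{sec:pre}

The dependence on $n$ is usually suppressed, and the constants $c,C$ do not depend on $n$. We write $\|\cdot\|$ for operator norms and $\|A\|_p=(\tau|A|^p)^{1/p}$ for $A\in M_n$.

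For a linear map $W$ on $M_n$, we write $\Tr W$ for its trace and set
$$\|W\|_2=n^{-1}(\Tr W^*W)^{1/2},\qquad\kappa(W)=n^{-1}\max_{j=1,2}\|W^{(j)}\|_{S_4},$$
with the unnormalized Schatten norm $S_4$. Since $\|W^{(j)}\|_{S_2}=n\|W\|_2$, condition \eqref{eq:scr} is equivalent to $\kappa(T)\to0$.

Identify $M_n$ with $\C^n\otimes\C^n$. The map $L_AR_B:X\mapsto AXB$ becomes $A\otimes B^{\mathsf T}$, and we call such maps \emph{elementary}. For elementary $S,S'$,
\begin{equation}\label{eq:kappa}
\begin{gathered}
\kappa(W)\le\|W\|_2,\qquad\kappa(SWS')\le\|S\|\|S'\|\kappa(W),\\
n^{-2}|\Tr(SW)|\le\|S\|\kappa(W).
\end{gathered}
\end{equation}
The second bound holds because each tensor factor acts on one index of $W$, and the third because $S^{(1)}$ has rank one. The norm $\kappa$ is unchanged by taking adjoints, and by composition with the transpose $\mathsf t$ on either side.

Let $\Pi$ be the orthogonal projection of $M_n$ onto the complex span of $\HH_n^0$, so that $T_iT_i^*=T_i^*T_i=\Pi$. Up to rank one, $\Pi$ is the identity for $\beta=2$ and is $(\mathrm{id}+\mathsf t)/2$ for $\beta=1$. Hence
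\begin{equation}\label{eq:trLR}
N^{-1}\Tr(L_AR_B\Pi)=\tau(A)\tau(B)+O(\|A\|\|B\|/n).
\end{equation}
For a random map $W$ we put $\omega_n(W)=N^{-1}\E\Tr W$.

Let $\mathcal T$ be the class of real $C^2$ functions with bounded first and second derivatives. Write $f[x,y]$ for the divided difference of $f$. The derivative of $A\mapsto f(A)$ on $\HH_n$ is $f[L_A,R_A]$. Expanding in eigenbases of $A$ and $B$ gives
\begin{equation}\label{eq:lip}
\begin{aligned}
\|f(A)-f(B)\|_2&\le\|f'\|_\infty\|A-B\|_2,\\
\|f[L_A,R_A]-f[L_B,R_B]\|_2&\le\|f''\|_\infty\|A-B\|_2.
\end{aligned}
\end{equation}
We shall use the vector fields on $\HH_n^0$ given by
$$\xi_{i,f}(X)=T_i^*f(T_iX),\qquad D\xi_{i,f}(X)=T_i^*f[L_{T_iX},R_{T_iX}]T_i.$$
Note that $\xi_{i,f}(X)=X$ for $f(x)=x$, and that $\nabla U=\sum_i\xi_{i,V_i'}$.

Let $G$ be the centered Gaussian vector in $\HH_n^0$ with covariance $N^{-1}\mathrm{id}$. Let $\bG$ be a finite tuple of independent copies of $G$, let $\widetilde\bG$ be an independent copy of $\bG$, and put $\bG_\theta=\theta\bG+\sqrt{1-\theta^2}\,\widetilde\bG$. For scalar polynomials in $\bG$ we have the covariance identity
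\begin{equation}\label{eq:cov}
\Cov(F_1,F_2)=\frac1N\int_0^1\E\langle\nabla F_1(\bG_\theta),\nabla F_2(\bG)\rangle\dd\theta,
\end{equation}
which implies the Gaussian Poincar\'e inequality. For a polynomial $F$ with values in a normed space, put $\dot F=DF(\bG)[\widetilde\bG]$. The Maurey--Pisier inequality \cite{Pis86} states that
\begin{equation}\label{eq:pis}
\E|F-\E F|^r\le(\pi/2)^r\,\E|\dot F|^r,\qquad r\ge1.
\end{equation}
Let $g$ be an independent complex Ginibre matrix with entries of variance $1/n$. Suppose that $A$ takes values in $(M_n,\|\cdot\|_2)$. Given $\bG$, the covariance of $\dot A$ is at most that of $2\|DA\|g$. So, for any seminorm that may depend on $\bG$,
\begin{equation}\label{eq:comp}
\E\bigl[|\dot A|^r\mid\bG\bigr]\le(2\|DA\|)^r\,\E\bigl[|g|^r\mid\bG\bigr].
\end{equation}

We call $\bV$ \emph{smooth} if $V_i'\in\mathcal T$ for all $i$ and $V_1''\ge c>0$. Then $c\le D^2U\le C$ and $\nabla U(0)=0$. If $X$ has the Gibbs law $Z_n^{-1}e^{-NU}\dd X$, integration by parts gives
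\begin{equation}\label{eq:ibp}
\omega_n(D\xi(X))=\E\langle\xi(X),\nabla U(X)\rangle
\end{equation}
for Lipschitz $C^1$ fields $\xi$. Taking $\xi(X)=X$ and using convexity, we get
\begin{equation}\label{eq:vir}
\E\|X\|_2^2\le1/c,\qquad\E U(X)\le U(0)+1.
\end{equation}
Let $G(h)$, $h\in L^2(\R)$, be jointly Gaussian, linear in $h$, with $G(h)$ and $G(h')$ having cross-covariance $\langle h,h'\rangle N^{-1}\mathrm{id}$. Let $(X_t)_{t\in\R}$ be the stationary solution of $\mathrm dX_t=-\nabla U(X_t)\dd t+\sqrt2\dd B_t$, where $B_t-B_s=G(\mathbf 1_{[s,t]})$. Its marginal is the Gibbs law. Define $M_{t,s}$ on $\HH_n^0$ by
$$\partial_tM_{t,s}=-D^2U(X_t)M_{t,s},\qquad M_{s,s}=\mathrm{id},$$
so that $\|M_{t,s}\|\le e^{-c(t-s)}$. The Helffer--Sj\"ostrand formula reads
\begin{equation}\label{eq:HS}
\Cov(F_1(X),F_2(X))=\frac1N\int_0^\infty\E\langle\nabla F_1(X_t),M_{t,0}\nabla F_2(X_0)\rangle\dd t.
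\end{equation}
It follows from $\Cov(F_1,F_2)=N^{-1}\int_0^\infty\E\langle\nabla P_tF_1,\nabla F_2\rangle\dd t$, where $P_t$ is the semigroup, because $M_{t,0}$ is the derivative of $X_t$ in $X_0$. In particular, $1$-Lipschitz functions of $X$ have variance $O(1/N)$.

\section{Intersections of Schatten balls and of state spaces}\label{sec:vol}

In this section we assume Theorem \ref{th:free}. We first state two propositions and derive Theorems \ref{th:ball} and \ref{th:ppt}. The propositions are proved in Section \ref{s:volp}. Write $K_p=\{X\in\HH_n:\|X\|_p\le1\}$, and let $|K|$ be the normalized measure of $K\cap\HH_n^0$.

\begin{proposition}\label{pr:micro}
Under the assumptions of Theorem \ref{th:ball}, for every $r>0$,
$$\frac1N\log|K_p|\to\Sigma_p,\qquad\frac1N\log|K_p\cap rTK_q|\to\Sigma_p-2\mathcal J_{p,q}(r).$$
\end{proposition}

The next computation is known from the study of the purity of random states \cite{FMPPS08,NMV10}. We include a short verification.

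\begin{proposition}\label{pr:wall}
We have $\phi_1(s)=\sigma(s)$ for $s\le\frac14$, and $\phi_1(s)=-\frac12$ for $s\ge1$. For $s=3u-u^2-1$ with $\frac12\le u\le1$,
$$\phi_1(s)=\log u-\frac94+\frac5{2u}-\frac3{4u^2},\qquad2s\phi_1'(s)=1-\frac{(2u-1)^2}{u^3}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:ball}]
Let $K\subset\HH_n$ be a symmetric convex body and $h=\max_K\tau$. Then $\vol K$ lies between $2h/(N+1)$ and $2h$ times the Euclidean volume of $K\cap\HH_n^0$. For $K=K_p\cap rTK_q$ we have $h=\min(1,r)$. Hence volume ratios may be computed in $\HH_n^0$, up to factors $e^{o(N)}$. The volume in the theorem equals
$$\frac{\vol(K_p\cap r_nTK_q)}{\vol K_p},\qquad r_n=t\Bigl(\frac{\vol K_p}{\vol K_q}\Bigr)^{1/(N+1)}\to c_{p,q}t.$$
By dilation, replacing $r_n$ by its limit changes this ratio by a factor $e^{o(N)}$. Proposition \ref{pr:micro} now gives the limit. The monotonicity of the functions \eqref{eq:I} shows that $\mathcal J_{p,q}(r)>0$ if and only if $r<r_{p,2}r_{2,q}$. Finally, $c_{p,q}=c_{p,2}c_{2,q}$.
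\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ppt}]
Write a state as $\rho=(I+X)/n$ with $X\in\HH_n^0$. Let $T_1=\mathrm{id},T_2,\dots,T_k$ be the partial transposes over the subsets of $\{2,\dots,\ell\}$. These suffice to define $\mathrm{PPT}_n$, since the full transpose preserves spectra. For $i\ne j$, the map $T_iT_j^*$ transposes a nonempty proper set of factors, so it is scrambling.

Conjugation of $X$ by a tensor product of unitaries preserves the spectrum of every $T_iX$. Only scalar matrices commute with all such products. This gives the invariance required in (b).

For (i), let each $V_i$ be $0$ on $[-1,\infty)$ and $+\infty$ elsewhere. Apply Theorem \ref{th:free} once with $k$ maps and once with one map. The limit in (i) is then
$$\sup_{s>0}\{k\phi_1(s)-(k-1)\sigma(s)\}+\tfrac12.$$
By Proposition \ref{pr:wall}, the expression in braces increases for $s\le\frac14$ and decreases for $s\ge1$. In between, its derivative is $(1-k(2u-1)^2/u^3)/(2s)$. The function $(2u-1)^2/u^3$ increases strictly from $0$ to $1$ on $[\frac12,1]$, which proves (i).

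For (ii), replace $V_1$ on $[-1,\infty)$ by $\gamma(x-\log(1+x))$. The induced measure corresponds to $\gamma=n(m-n)/N\to\alpha-1$. The partition functions are nonincreasing in $\gamma$. Their limiting free energies are finite and convex in $\gamma\ge0$. They are also continuous at $0$, because a slight contraction of $\mu_1$ in \eqref{eq:F} makes $\log(1+x)$ integrable. We may therefore take $\gamma=\alpha-1$.

Without a variance constraint, the unique maximizer in the definition of $\phi_\alpha$ is the Marchenko--Pastur law with mean $1$ and variance $1/\alpha$. This gives the formula in (ii). It also shows that $\phi_\alpha(1/\alpha)-\phi_\alpha(s)$ is nonincreasing and positive exactly for $s<1/\alpha$. By Proposition \ref{pr:wall}, $\sigma-\phi_1$ is nondecreasing and positive exactly for $s>\frac14$. The sum of these two nonnegative functions has a positive infimum if and only if $\alpha<4$.
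\end{proof}

\subsection{Proofs of propositions}\label{s:volp}

\begin{proof}[Proof of Proposition \ref{pr:micro}]
First let $p,q<\infty$. For $a,b>0$, put
\begin{align*}
v_n(a,b)&=N^{-1}\log\bigl|\{X:\|X\|_p^p\le a,\ \|T^*X\|_q^q\le b\}\bigr|,\\
v(a,b)&=\sup\{\Sigma(\mu_1)+\Sigma(\mu_2)-\sigma(s)\}.
\end{align*}
The supremum is taken under $\|\mu_1\|_p^p\le a$, $\|\mu_2\|_q^q\le b$, and $\|\mu_i\|_2^2\le s$. Since $\Sigma$ is concave, it may be restricted to symmetric laws. Writing $s=u^2$ and rescaling $\mu_2$ gives $v(1,r^q)=\Sigma_p-2\mathcal J_{p,q}(r)$.

We claim that $v$ is concave. If $\mu$ is symmetric and $Q$ is the quantile function of $|x|$ under $\mu$, then
$$\Sigma(\mu)=\frac12\int_0^1\!\!\int_0^1\log|Q(y)^2-Q(z)^2|\dd y\dd z.$$
Given two such functions, consider their geometric mean. Its moments are at most the geometric means of the moments, by the Cauchy--Schwarz inequality. Its value of $\Sigma$ is at least the average of the two values, because
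$$(x_0x_1-y_0y_1)^2\ge(x_0^2-y_0^2)(x_1^2-y_1^2).$$
As $\sigma$ is affine in $\log s$, we obtain $2v(\sqrt{a_0a_1},\sqrt{b_0b_1})\ge v(a_0,b_0)+v(a_1,b_1)$. Since $v$ is finite and nondecreasing, the claim follows.

The functions $v_n$ are nondecreasing, and concave by the Brunn--Minkowski inequality. By dilation,
\begin{equation}\label{eq:dil}
|v_n(a,b)-v_n(a',b')|\le|\log(a/a')|+|\log(b/b')|.
\end{equation}
For $\gamma_1,\gamma_2>0$, the potentials $\bV=(\gamma_1|x|^p,\gamma_2|x|^q)$ satisfy (b) with the group $\{\pm\mathrm{id}\}$, and
$$Z_n(\bV)=N^2\gamma_1\gamma_2\iint e^{N(v_n(a,b)-\gamma_1a-\gamma_2b)}\dd a\dd b.$$
Theorem \ref{th:free} and \eqref{eq:dil} show that $v_n(1,1)$ is bounded. They also show that each locally uniform subsequential limit $v_\infty$ satisfies
$$\sup_{a,b}\{v_\infty(a,b)-\gamma_1a-\gamma_2b\}=\FF(\bV)=\sup_{a,b}\{v(a,b)-\gamma_1a-\gamma_2b\}.$$
A finite, concave, nondecreasing function on $(0,\infty)^2$ is determined by these suprema. Thus $v_n\to v$.

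If an exponent is infinite, we drop the corresponding variable. The constraint is then imposed by the potential equal to $0$ on $[-1,1]$, respectively $[-r,r]$, and $+\infty$ elsewhere. Geometric means preserve bounds on supports, so the argument is unchanged. The same argument with $k=1$ gives the limit for $K_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:wall}]
For $s\le\frac14$, the semicircle law with mean $1$ and variance $s$ is admissible. For $\frac12\le u\le1$, put $c_1=1-\frac1{2u}$ and $c_2=\frac12-\frac1{2u}$. Let $\mu_u$ be the law of $y=2u(1-\cos\theta)$, where $\theta\in[0,\pi]$ has density
$$\pi^{-1}(1+2c_1\cos\theta+2c_2\cos2\theta)=\pi^{-1}(1+\cos\theta)(1-2c_2+4c_2\cos\theta)\ge0.$$
It has mean $1$ and variance $3u-u^2-1$. The expansion
$$\log|y-y'|=\log u-2\sum_{j\ge1}j^{-1}\cos j\theta\cos j\theta'$$
gives $\Sigma(\mu_u)=\log u-2c_1^2-c_2^2$, which is the stated value.

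The expansion also shows that $2\int\log|y-y'|\,\mu_u(\mathrm dy')$ agrees on $[0,4u]$ with a quadratic polynomial $Q(y)$, whose leading coefficient is $(1-u)/(2u^3)\ge0$. This integral is $C^1$ at $4u$, where the density vanishes like a square root, and it is concave beyond $4u$. It is therefore at most $Q$ on $[0,\infty)$. By the equilibrium criterion \cite[Theorem I.3.3]{ST97}, $\mu_u$ maximizes $\Sigma(\mu)-\int Q\dd\mu$ over the laws on $[0,\infty)$. Hence it attains $\phi_1(3u-u^2-1)$. For $u=1$ the polynomial $Q$ is affine, so $\mu_1$ is optimal for all $s\ge1$. Differentiation gives the last formula.
\end{proof}

\section{Free energy of twisted matrix models}\label{sec:free}

Two propositions lead to \eqref{eq:main}. The first treats smooth potentials, and the second passes from soft to hard constraints. Until Section \ref{s:conv}, the maps $T_iT_j^*$, $i\ne j$, are assumed to be scrambling. We write $h$ for differential entropy with respect to the normalized Lebesgue measure. On subspaces of $\HH_n^0$ we use the same normalizing factor per dimension, which is a constant times $\sqrt N$.

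\begin{proposition}\label{pr:smooth}
If $\bV$ is smooth, then \eqref{eq:main} holds, and $\|\E X\|_2\to0$ under the Gibbs law.
\end{proposition}

\begin{proposition}\label{pr:hard}
Assume \textup{(a)} and $V_i\ge V_i(0)=0$. Let $0<\eps<\frac12$. Let $X\in\HH_n^0$ be random with finite entropy, and let $Y_i\in\HH_n$ be functions of $X$. Suppose that
$$\E\|X\|_2^2\le C_0,\qquad\|\E X\|_2\le\eps,\qquad\E\|Y_i-T_iX\|_2^2\le\eps^2.$$
Then, with $C$ depending only on $\bV$ and $C_0$,
$$\frac1N\log Z_n(\bV)\ge\frac{h(X)}N-\sum_i\E\tau V_i(Y_i)-C\sqrt\eps-o(1).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:free}, direct part]
Subtracting an affine function from $V_i$ shifts both sides of \eqref{eq:main} equally. We may therefore assume that $V_i\ge V_i(0)=0$.

\noindent\emph{Case} (a). Consider the Moreau envelopes
$$V_i^j(x)=\min_y\{V_i(y)+\tfrac j2(x-y)^2\},$$
which increase to $V_i$. Mollifying them gives smooth potentials $\widetilde\bV^j$ with $V_i^j\le\widetilde V_i^j\le V_i^j+1/j$. The functions $V_1^j$ and $\widetilde V_1^j$ are strongly convex, uniformly in $j\ge1$.

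We claim that $\FF(\bV^j)\downarrow\FF(\bV)$. In \eqref{eq:F}, we may contract all the $\mu_i$ to the smallest of their variances, and take this variance as $s$, without decreasing the value. The value for $\bV^j$ is then at most $\sigma(s)-c's$, with $c'>0$ independent of $j$. Thus $s$ may be confined to a fixed compact subset of $(0,\infty)$. The centered laws with bounded variance form a weakly compact set on which $\Sigma$ is upper semicontinuous. The claim follows, since maxima on a compact set commute with decreasing limits of upper semicontinuous functions. By Proposition \ref{pr:smooth},
$$\limsup_nN^{-1}\log Z_n(\bV)\le\FF(\bV^j)+k/j,$$
and the upper bound follows as $j\to\infty$.

For the lower bound, let $X$ have the Gibbs law for $\widetilde\bV^j$, with energy $\widetilde U$. Let $Y_i=y_i(T_iX)$, where $y_i(x)$ is the minimizer defining $V_i^j(x)$. Then
$$\sum_i\Bigl(\tau V_i(Y_i)+\frac j2\|Y_i-T_iX\|_2^2\Bigr)\le\widetilde U(X).$$
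By \eqref{eq:vir}, $\E\widetilde U(X)\le k+1$. Hence, for large $j$ and then large $n$, Proposition \ref{pr:hard} applies with $\eps^2=2(k+1)/j$ and with $C_0$ independent of $j$. Since $h(X)=\log Z_n(\widetilde\bV^j)+N\E\widetilde U(X)$, we obtain
$$\liminf_nN^{-1}\log Z_n(\bV)\ge\FF(\widetilde\bV^j)-Cj^{-1/4}\ge\FF(\bV)-k/j-Cj^{-1/4}.$$

\noindent\emph{Case} (b). Let $\bV_\eta$ be obtained by adding $\eta x^2$ to $V_1$. Then $Z_n(\bV_\eta)\le Z_n(\bV)$, and $\FF(\bV_\eta)\uparrow\FF(\bV)$ as $\eta\downarrow0$. Case (a) thus gives the lower bound.

By convexity, $\int e^{-NU/2}\le2^NZ_n(\bV)$. So at least half of the Gibbs mass lies in $\{U\le2\}$ for large $n$. Since $V_1$ is not affine, it grows at least linearly in one direction. As $T_1X$ is traceless, it follows that $\{U\le2\}\subset\{\|T_1X\|_1\le C\}$. Sudakov's inequality \cite{Pis89} and the bound $\E\|G\|\le C$ show that this set is covered by $e^{CN/R^2}$ Euclidean balls of radius $R$.

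The Gibbs mass of such a ball is a log-concave function of its center, and is invariant under the group in (b). It is therefore largest at $0$. Hence
$$Z_n(\bV)\le2e^{CN/R^2+\eta R^2N}Z_n(\bV_\eta).$$
Let $n\to\infty$, then $\eta\to0$, and then $R\to\infty$.
\end{proof}

\subsection{Auxiliary lemmas and proofs of propositions}

The first lemma is the main step of the paper. It is proved in Section \ref{sec:hess}.

\begin{lemma}\label{le:dec}
Let $\bV$ be smooth and let $X$ have the Gibbs law. Then $\|\E X\|_2\to0$. Every subsequence has a further subsequence along which the mean spectral measures of the $T_iX$ converge, weakly and with their second moments, to centered laws $\mu_i$ of a common variance $s>0$. Along it, for $i\ne j$ and $f,\tilde f\in\mathcal T$,
$$\E\langle\xi_{i,f}(X),\xi_{j,\tilde f}(X)\rangle\to\frac1s\int xf\dd\mu_i\int x\tilde f\dd\mu_j.$$
\end{lemma}

The second lemma is a form of the displacement convexity of logarithmic energy.

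\begin{lemma}\label{le:sd}
Let $W$ be convex with $W'\in\mathcal T$. Let $\mu$ be centered with finite variance, and suppose that, for some $b\in\R$,
$$\iint f[x,y]\,\mu(\mathrm dx)\mu(\mathrm dy)=\int f\,(W'-b)\dd\mu,\qquad f\in\mathcal T.$$
Then $\mu$ maximizes $\Sigma(\nu)-\int W\dd\nu$ among centered laws $\nu$ with finite variance.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:smooth}]
Take a subsequence as in Lemma \ref{le:dec}. By \eqref{eq:HS}, the spectral measures converge to the $\mu_i$ in probability. Thus $\omega_n(D\xi_{i,f}(X))\to\iint f[x,y]\dd\mu_i\dd\mu_i$. Applying \eqref{eq:ibp} to $\xi_{i,f}$ gives
$$\iint f[x,y]\,\mu_i(\mathrm dx)\mu_i(\mathrm dy)=\int f\,(V_i'+\lambda_ix-b_i)\dd\mu_i,$$
where
$$b_i=\int V_i'\dd\mu_i,\qquad\lambda_i=\frac1s\sum_{j\ne i}\int xV_j'\dd\mu_j\ge0.$$
The choice $f(x)=x$ gives $\sum_j\int xV_j'\dd\mu_j=1$, and hence
\begin{equation}\label{eq:sum}
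\sum_i\lambda_is=k-1.
\end{equation}
By Lemma \ref{le:sd}, $\mu_i$ attains $\psi_i(\lambda_i)$, where
$$\psi_i(\lambda)=\sup\Bigl\{\Sigma(\nu)-\int\bigl(V_i+\tfrac\lambda2x^2\bigr)\dd\nu:\ \nu\text{ centered},\ \|\nu\|_2<\infty\Bigr\}.$$

\noindent\emph{Step 1: it suffices to show that $(\mu_1,\dots,\mu_k,s)$ always attains \eqref{eq:F}.}
Put $V_i^\theta=\theta V_i+(1-\theta)x^2/(2k)$ for $\theta\in[0,1]$. At $\theta=0$, both sides of \eqref{eq:main} equal $-\frac34$. By \eqref{eq:vir}, the derivatives of $N^{-1}\log Z_n(\bV^\theta)$ in $\theta$ are uniformly bounded. Their limit points have the form $-\sum_i\int\partial_\theta V_i^\theta\dd\mu_i$, with $\mu_i$ as in Lemma \ref{le:dec} for $\bV^\theta$.

If these laws attain \eqref{eq:F}, each limit point is a subgradient of the convex function $\theta\mapsto\FF(\bV^\theta)$. This function is then Lipschitz on $[0,1]$, and the derivatives converge to its derivative almost everywhere. Integrating in $\theta$ gives \eqref{eq:main}. For $k=1$ we have $\lambda_1=0$, so the proposition is proved in that case.

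\noindent\emph{Step 2: $\psi_i(\lambda)$ is concave in $\log\lambda$.}
We use the argument of Cordero-Erausquin, Fradelizi, and Maurey \cite{CFM04}. If the potential of a probability measure has Hessian at least $a>0$, and $\E\nabla F=0$, then
\begin{equation}\label{eq:B}
\Var F\le(2a)^{-1}\E|\nabla F|^2.
\end{equation}
Indeed, solve $-Lw=F-\E F$, where $L$ is the associated diffusion operator, and put $\zeta=\nabla w-\E\nabla w$. Bochner's formula and the Poincar\'e inequality give $\Var F\ge2a\E|\zeta|^2$. On the other hand $\Var F=\E\langle\nabla F,\zeta\rangle$, and \eqref{eq:B} follows.

The Gibbs law of the single potential $V_i+\lambda x^2/2$ is centered, by conjugation invariance. Thus \eqref{eq:B} gives $N\lambda\Var\|X\|_2^2\le2\E\|X\|_2^2$ under this law. This says exactly that $\log Z_n(V_i+\lambda x^2/2)$ is concave in $\log\lambda$. The case $k=1$ allows us to pass to the limit.

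\noindent\emph{Step 3: optimality.}
Suppose that $\lambda_i>0$. The function $\psi_i$ is convex in $\lambda$, with subgradient $-s/2$ at $\lambda_i$. By Step 2 it is differentiable there, and
$$\psi_i(\lambda)\le\psi_i(\lambda_i)-\tfrac12\lambda_is\log(\lambda/\lambda_i).$$
Let $\nu_i$ be centered with $\|\nu_i\|_2^2\le s'$. Choosing $\lambda=\lambda_is/s'$, we find
$$\Sigma(\nu_i)-\int V_i\dd\nu_i\le\psi_i(\lambda)+\frac{\lambda s'}2\le\Sigma(\mu_i)-\int V_i\dd\mu_i+\frac{\lambda_is}2\log\frac{s'}s.$$
The inequality between the outer terms also holds if $\lambda_i=0$. Summing over $i$ and using \eqref{eq:sum} shows that $(\mu_1,\dots,\mu_k,s)$ attains \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:hard}]
Choose $c_0\in(0,1)$ so that $V_i\le1$ on $[-c_0,c_0]$. Put $\delta=\sqrt\eps$ and $\varrho=c_0\delta$. Since $\tau V_i$ is convex and nonnegative,
\begin{equation}\label{eq:star}
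\tau V_i\Bigl(\frac{A+B}{1+\delta}\Bigr)\le\tau V_i(A)+\delta\qquad\text{if }\|B\|\le\varrho.
\end{equation}

We first hide the corrections $Y_i-T_iX$ in noise. Let $\Xi_1,\dots,\Xi_k$ be independent of each other and of $X$, and uniform on
$$\{B\in\HH_n:\|B\|\le\varrho,\ \|B\|_2\le\varrho/3\}.$$
The operator norm of a uniform unit vector in $\HH_n$ tends to $2$. So this set fills at least half of the Euclidean ball of radius $\varrho/3$ for large $n$. Put $W_i=Y_i-T_iX+\Xi_i$ and $W=(W_i)_i$. Since Gaussian laws maximize entropy, the mutual information satisfies
\begin{equation}\label{eq:inf}
I(X;W)=h(W)-h(\Xi)\le\frac{kN}2\log\Bigl(1+\frac{9\eps^2}{\varrho^2}\Bigr)+o(N)\le C\eps N+o(N).
\end{equation}
Define the convex function
$$\Psi(x,w)=N\sum_i\tau V_i\Bigl(\frac{T_ix+w_i}{1+\delta}\Bigr).$$
By \eqref{eq:star}, $\Psi(X,W)\le N\sum_i\tau V_i(Y_i)+k\delta N$.

The matrices $B_i=T_i\E X+\E W_i=\E Y_i$ satisfy $\|B_i\|_2\le2\eps$. Hence the spectral projection $P_i=\mathbf 1_{\{|B_i|>\varrho\}}$ has rank at most $C\eps n$. The subspace
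$$E=\{x\in\HH_n^0:P_i\,(T_ix)=0\text{ for all }i\}$$
therefore has codimension $m\le C\eps N$. Let $X'$ be the projection of $X$ onto $E^\perp$. The second moment bound gives $h(X')\le\frac m2\log(CN/m)\le C\delta N$.

By Pr\'ekopa's theorem, $\Lambda(x',w)=\log\int_Ee^{-\Psi(x+x',w)}\dd x$ is concave. Apply Jensen's inequality, and then the Gibbs variational principle to the conditional law of $X$ given $(X',W)$. Together with \eqref{eq:inf}, this gives
\begin{align}
\Lambda(\E X',\E W)&\ge h(X)-I(X;W)-h(X')-\E\Psi(X,W)\notag\\
&\ge h(X)-N\sum_i\E\tau V_i(Y_i)-C\delta N-o(N).\label{eq:sec}
\end{align}
On the left, $\E X'$ can be replaced by $\E X$, by translation in $E$. For $x\in E$, the matrix $T_ix+B_i$ is block diagonal with respect to $P_i$. Discarding the block $P_iB_i$ and using \eqref{eq:star}, we find
$$\tau V_i\Bigl(\frac{T_ix+B_i}{1+\delta}\Bigr)\ge\tau V_i\Bigl(\frac{T_ix+(I-P_i)B_i}{1+\delta}\Bigr)\ge\tau V_i\Bigl(\frac{T_ix}{(1+\delta)^2}\Bigr)-\delta.$$
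Therefore
\begin{equation}\label{eq:sec2}
\log\int_Ee^{-NU(x)}\dd x\ge\Lambda(\E X',\E W)-C\delta N.
\end{equation}

It remains to thicken $E$. Let $Q=\{x'\in E^\perp:\|T_ix'\|\le\varrho\text{ for all }i\}$. The projection $G'$ of $G$ onto $E^\perp$ satisfies $\E\|T_iG'\|\le\E\|G\|\le C$. Thus $c\varrho G'\in Q$ with probability at least $\frac12$, for a small constant $c$. The density of $c\varrho G'$ is at most $(C/\varrho)^m$, so $Q$ has measure at least $\frac12e^{-C\delta N}$. By \eqref{eq:star},
$$U\Bigl(\frac{x+x'}{1+\delta}\Bigr)\le U(x)+k\delta,\qquad x\in E,\ x'\in Q.$$
Hence $Z_n(\bV)\ge\frac12e^{-C\delta N}\int_Ee^{-NU}$. Combining this with \eqref{eq:sec} and \eqref{eq:sec2} completes the proof.
\end{proof}

\subsection{Proofs of Lemma \ref{le:sd} and of the converse}\label{s:conv}

\begin{proof}[Proof of Lemma \ref{le:sd}]
Take $f(x)=\eps\arctan((x-x_0)/\eps)$ and let $\eps\to0$. This gives $\mu(\{x_0\})^2=0$, so $\mu$ has no atoms. Any competitor $\nu$ is thus the image of $\mu$ under a nondecreasing map $S$. By truncation and mollification, $S$ is a limit of nondecreasing functions in $\mathcal T$, both $\mu$-almost everywhere and in $L^2(\mu)$. Fatou's lemma gives
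$$\iint S[x,y]\dd\mu\dd\mu\le\int SW'\dd\mu.$$
The choice $f(x)=x$ gives $\int xW'\dd\mu=1$. Integrating the inequality $\log|S(x)-S(y)|\le\log|x-y|+S[x,y]-1$, we obtain
\[\Sigma(\nu)\le\Sigma(\mu)+\int(S-x)W'\dd\mu\le\Sigma(\mu)+\int W\dd\nu-\int W\dd\mu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}, converse part]
By a change of variable, we may take $T_1=\mathrm{id}$ and $T_2=T$. Fix $f\in C_c^\infty(\R)$ equal to $x^4$ on $[-3,3]$. Let $V_i=x^2/4+\eps_if$ for small $\eps=(\eps_1,\eps_2)$. The mixed derivative of $N^{-1}\log Z_n$ in $\eps_1,\eps_2$ is $N\Cov(\tau f(X),\tau f(TX))$.

We evaluate it by \eqref{eq:HS}. Uniformly in $n$ and $T$, we have $\|M_{t,0}-e^{-t}\|\le C|\eps|te^{-t/2}$. Moreover, $X_t$ is within distance $C|\eps|$ of the stationary Ornstein--Uhlenbeck process with the same noise. The mixed derivative is therefore
$$\chi_n(T)+O(|\eps|)+o(1),\qquad\chi_n(T)=N\Cov\bigl(\tau(G^4),\tau((TG)^4)\bigr).$$
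Let $T'$ be a scrambling sequence, for instance multiplication by typical random symmetric sign matrices with unit diagonal. The limiting free energies for $T$ and $T'$ agree. Comparing mixed second differences and letting $\eps\to0$ gives $\chi_n(T)-\chi_n(T')\to0$.

By conjugation invariance, the second Wiener chaos of $\tau(G^4)$ is a multiple of $\|G\|_2^2-1$. Its contribution to $\chi_n(T)$ does not depend on $T$. Since $\E(TG)_{ab}\overline{G_{cd}}=\frac nNT_{ab,cd}$, the fourth chaos contributes
$$\frac{n^2}{N^3}\sum_{\pi\in S_4}\ \sum_{a,c}\ \prod_{j\in\mathbb Z/4}T_{a_ja_{j+1},\,c_{\pi(j)}c_{\pi(j)+1}}.$$
The matrices $T^{(1)}$ and $T^{(2)}$ are Hermitian. So the inner sum equals $\|T^{(1)}\|_{S_4}^4$ for each of the four rotations $\pi$, and $\|T^{(2)}\|_{S_4}^4$ for each of the four reflections.

For any other $\pi$, the four factors form two pairs. Factors in the same pair share one input and one output index, and factors in different pairs share one index. The first pair gives a product of two $n^2\times n^2$ rearrangements of $T$, which has trace norm at most $n^2$. The second gives a matrix $\sum_{x,y}C_{xy}\otimes C'_{xy}$. Here $C_{xy}$ and $C'_{xy}$ arise from $T$ by freezing one input and one output index. Up to transposition, $\sum C_{xy}C_{xy}^*$ and $\sum C_{xy}'^*C'_{xy}$ are partial traces of $TT^*$ or $T^*T$, so both are at most $nI$. By the Cauchy--Schwarz inequality the second matrix has norm at most $n$, and the inner sum is $O(n^3)$.

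Since $\kappa(T')\to0$, we conclude that $n^{-4}(\|T^{(1)}\|_{S_4}^4+\|T^{(2)}\|_{S_4}^4)\to0$.
\end{proof}

\section{Asymptotic freeness of the Hessians}\label{sec:hess}

We again assume that $T_iT_j^*$ is scrambling for $i\ne j$. Consider families of random maps of $\HH_n^0$, labeled by $1,\dots,k$. Let $b_1,\dots,b_l$, $l\ge1$, be polynomials, each in a single family, with consecutive labels distinct. We call
$$(b_1-\omega_n(b_1)\Pi)\cdots(b_l-\omega_n(b_l)\Pi)$$
an \emph{alternating centered product}. The families are \emph{asymptotically free} if $\omega_n$ of every such product tends to zero. By induction on length, any word in the families is a linear combination of $\Pi$ and such products. In the cases below, its coefficients are bounded in $n$.

\begin{proposition}\label{pr:hess}
Let $\bV$ be smooth and let $(X_t)$ be the stationary diffusion.
\begin{enumerate}
\item[(i)] For $f\in\mathcal T$, we have $\|\E\xi_{i,f}(X_0)\|_2\to0$. The function $x^2$ is uniformly integrable under the mean spectral measures of $T_iX_0$.
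\item[(ii)] The families $\{D\xi_{i,f}(X_t):f\in\mathcal T,\ t\in\R\}$, $1\le i\le k$, are asymptotically free.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma \ref{le:dec}]
Part (i) gives $\|\E X\|_2\to0$ and the convergent subsequence. The variances agree because the $T_i$ are isometries. They are positive because $1=\E\langle X,\nabla U(X)\rangle\le C\E\|X\|_2^2$.

Fix $i$. On the free algebra whose letters are the maps in (ii), let $\partial$ be the derivation with $\partial c=c\otimes1-1\otimes c$ for letters of label $i$, and $\partial c=0$ for all other letters. The first formula then holds for every polynomial in letters of label $i$. So if $w$ is an alternating centered product, each term of $\partial w$ has a tensor factor that is again such a product. By (ii),
\begin{equation}\label{eq:lib}
(\omega_n\otimes\omega_n)(\partial w)\to0\qquad\text{for every word }w.
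\end{equation}

For fields $\xi,\zeta$ of the form $\xi_{l,f}$, define
$$R_{\xi,\zeta}(t)=\omega_n\bigl(D\xi(X_t)M_{t,0}D\zeta(X_0)\bigr),\qquad r_{\xi,\zeta}=\int_0^\infty R_{\xi,\zeta}(t)\dd t.$$
Then $|R_{\xi,\zeta}(t)|\le Ce^{-ct}$. Summing \eqref{eq:HS} over coordinates and using (i), we get
$$r_{\xi,\zeta}=\E\langle\xi(X),\zeta(X)\rangle+o(1).$$
Now take $\xi=\xi_{i,f}$ and $\zeta=\xi_{j,\tilde f}$, and write $\eta=\xi_{i,V_i'}$ and $\iota(X)=X$. Expand $M_{t,0}$ in its Dyson series, and apply \eqref{eq:lib} to each term of $D\xi(X_t)M_{t,0}D\zeta(X_0)$. The letters of label $i$ are $D\xi(X_t)$ and the $D\eta(X_u)$ with $0<u<t$. By stationarity and dominated convergence,
\begin{multline*}
\omega_n(D\xi(X))R_{\iota,\zeta}(t)-R_{\xi,\zeta}(t)\\
-\int_0^t\bigl(R_{\xi,\eta}(t-u)R_{\iota,\zeta}(u)-R_{\xi,\iota}(t-u)R_{\eta,\zeta}(u)\bigr)\dd u\to0.
\end{multline*}
Integration over $t$ yields
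\begin{equation}\label{eq:ward}
r_{\xi,\zeta}=\bigl(\omega_n(D\xi(X))-r_{\xi,\eta}\bigr)r_{\iota,\zeta}+r_{\xi,\iota}\,r_{\eta,\zeta}+o(1).
\end{equation}

The last assertion of the lemma is bilinear in $f,\tilde f$, and it is immediate if either function is $x$. We may thus assume that $\int xf\dd\mu_i=\int x\tilde f\dd\mu_j=0$. Then $r_{\xi,\iota}$ and $r_{\iota,\zeta}$ tend to zero, and \eqref{eq:ward} gives $r_{\xi,\zeta}\to0$.
\end{proof}

\subsection{Auxiliary lemmas and proof of the proposition}

A sequence of random variables $z_n\ge0$ is \emph{moderate} if $\sup_r\limsup_n\|z_n\|_{L^r}<\infty$. Sums and products of moderate sequences are moderate, and $\PP(z_n>R)\to0$ for some $R$. A random matrix $A$, polynomial in $\bG$, is \emph{tame} if $\|A\|$ and $\|DA\|$ are moderate. Sums, products, and transposes of tame matrices are tame.

\begin{lemma}\label{le:word}
Let $J_0,\dots,J_m$ be deterministic maps of $M_n$ with bounded norms and $\kappa(J_l)\to0$. Let $S_l=A_l\otimes B_l$, where $A_l,B_l$ are tame and at least one of the two has mean zero. Then $\kappa(J_0S_1J_1\cdots S_mJ_m)\to0$ in probability.
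\end{lemma}

No independence is assumed here. We apply the lemma to polynomial approximations of the diffusion. Let $\mathcal P_0=\{G(h):h\in L^2(\R)\}$. Let $\mathcal P_{m+1}$ be the real span of $\mathcal P_m$ and of all
$$\xi_{i,p}(Y)-\E\xi_{i,p}(Y),\qquad Y\in\mathcal P_m,\quad1\le i\le k,\quad p\text{ a real polynomial}.$$
The coefficients do not depend on $n$. Put $\mathcal P=\bigcup_m\mathcal P_m$.

For $Y\in\mathcal P$, every $T_iY$ is tame. Indeed, $\|DY\|$ is moderate by induction and the chain rule. Since $\E Y=0$ and $\|g\|$ is moderate, \eqref{eq:pis} and \eqref{eq:comp} show that $\|T_iY\|$ is moderate.

\begin{lemma}\label{le:poly}
The following statements hold.
\begin{enumerate}
\item[(i)] Fix $i$. If $P$ is a product of matrices from $T_i\mathcal P$, then $\|\E P-(\E\tau P)I\|_2\to0$.
\item[(ii)] The families $\{D\xi_{i,p}(Y):p\text{ a polynomial},\ Y\in\mathcal P\}$, $1\le i\le k$, are asymptotically free.
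\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:hess}]
Let $\overline{\mathcal P}$ be the closure of $\mathcal P$ under the seminorm $\limsup_n(\E\|\cdot\|_2^2)^{1/2}$. Its elements have means tending to zero. They also have the uniform integrability stated in (i), by tameness and the first bound in \eqref{eq:lip} for the Lipschitz function $(|x|-R)_+$.

Let $Y\in\mathcal P$ and $f\in\mathcal T$. Choose $R$ with $\PP(\|T_iY\|>R)\to0$, and a polynomial $p$ with $|f-p|+|f'-p'|\le\eps$ on $[-R,R]$. Then
$$\|\xi_{i,f}(Y)-\xi_{i,p}(Y)\|_2\quad\text{and}\quad\|D\xi_{i,f}(Y)-D\xi_{i,p}(Y)\|$$
are asymptotically at most $\eps$ in every $L^r$. Since $T_i^*I=0$, Lemma \ref{le:poly}(i) gives $\|\E\xi_{i,p}(Y)\|_2\to0$. It follows that $\xi_{i,f}(Y)\in\overline{\mathcal P}$, and that Lemma \ref{le:poly}(ii) holds with $f\in\mathcal T$ in place of $p$. Both conclusions extend to $Y\in\overline{\mathcal P}$, by \eqref{eq:lip} and the bound $\|D\xi_{i,f}\|\le\|f'\|_\infty$.

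In particular, every iterate of the Euler scheme for the diffusion, started at $0$, lies in $\overline{\mathcal P}$. The field $\nabla U$ is Lipschitz and strongly monotone with constants independent of $n$, and $\E\|B_t-B_s\|_2^2=|t-s|$. So the scheme with step $\delta$, started at time $t-t_0$, approximates $X_t$ with $L^2$ error at most $Ce^{-ct_0}+C_{t_0}\sqrt\delta$. Hence $X_t\in\overline{\mathcal P}$, which completes the proof.
\end{proof}

\subsection{Proofs of auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{le:word}]
Put $\iota_1(A)=A\otimes I$ and $\iota_2(A)=I\otimes A$. These are isometries for the norms $\|\cdot\|_2$, and their adjoints are normalized partial traces. We first show that, for deterministic $W,W'$ and $\delta\in\{1,2\}$,
\begin{equation}\label{eq:fresh}
\E\,\kappa\bigl(W\iota_\delta(g)W'\bigr)^4\le4\kappa(W)^4\|W'\|^4.
\end{equation}
For $\alpha,\gamma\in\{1,2\}$, define a map on $M_n$ by
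$$\Phi_W^{\alpha\gamma}(A)=\iota_\alpha^*\bigl(W\iota_\gamma(A)W^*\bigr).$$
Its norm is at most $\|W\|^2$. The coefficients of $n\Phi_W^{11}$, $n\Phi_W^{22}$, $n\Phi_W^{12}$, $n\Phi_W^{21}$ are rearrangements of the entries of
$$W^{(1)}W^{(1)*},\qquad W^{(1)*}W^{(1)},\qquad W^{(2)}W^{(2)*},\qquad W^{(2)*}W^{(2)},$$
respectively. Thus $\|\Phi_W^{\alpha\gamma}\|_2\le\kappa(W)^2$.

Let $F=W\iota_\delta(g)W'$ and $\delta'=3-\delta$. Since $\E\,\iota_\delta(g)K\iota_\delta(g)^*=\iota_{\delta'}\iota_{\delta'}^*(K)$ for every $K$, we have
$$\E\Phi_F^{\alpha\gamma}=\Phi_W^{\alpha\delta'}\Phi_{W'}^{\delta'\gamma},\qquad\|\E\Phi_F^{\alpha\gamma}\|_2\le\kappa(W)^2\|W'\|^2.$$
Wick's formula for complex Gaussian variables gives
$$\E\|F^{(j)}\|_{S_4}^4=\|\E F^{(j)}F^{(j)*}\|_{S_2}^2+\|\E F^{(j)*}F^{(j)}\|_{S_2}^2.$$
Summing over $j=1,2$ proves \eqref{eq:fresh}.

We prove the lemma by induction on $m$, the case $m=0$ being the hypothesis. Suppose that it holds for fewer than $m$ random factors. Let $l\le m$, let $K$ be deterministic with bounded norm, and put $F=J_0S_1\cdots J_{l-1}S_lK$. We claim that
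\begin{equation}\label{eq:fluc}
\E\,\kappa(F-\E F)^4\to0.
\end{equation}
By the product rule, $\dot F$ is a sum of terms $W\iota_\delta(\dot A)W'$. Here $A$ is tame, $\|W'\|$ is moderate, and $W=J_0S_1\cdots J_{a-1}$ for some $a\le l$. By \eqref{eq:pis}, \eqref{eq:comp}, and \eqref{eq:fresh}, the left side of \eqref{eq:fluc} is at most a finite sum of terms
$$C\,\E\bigl[\|DA\|^4\kappa(W)^4\|W'\|^4\bigr].$$
All three factors are moderate, and $\kappa(W)\to0$ in probability by the induction hypothesis. This proves \eqref{eq:fluc}.

Now let $F=J_0S_1\cdots S_mJ_m$. By \eqref{eq:fluc} and \eqref{eq:kappa}, it suffices to prove that $\|\E F\|_2\to0$. Put $F'=J_1S_2\cdots S_mJ_m(\E F)^*J_0$. Then
$$\|\E F\|_2^2=n^{-2}\E\Tr\bigl(S_1(F'-\E F')\bigr)+n^{-2}\Tr(\E S_1\,\E F').$$
The first term tends to zero by \eqref{eq:kappa} and by \eqref{eq:fluc} for $F'$. For the second, let $(A',B')$ be an independent copy of $(A_1,B_1)$. Then
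$$\|\E S_1\|_2^2=\E\bigl[\tau(A_1^*A')\,\tau(B_1^*B')\bigr].$$
If $\E A_1=0$, the Poincar\'e inequality gives $\E|\tau(A_1^*A')|^2=O(1/N)$, and the case $\E B_1=0$ is the same. Hence $\|\E S_1\|_2\to0$, and the second term tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:poly}]
Let $\mathrm A_m$ denote statement (i), for all $i$, with $\mathcal P$ replaced by $\mathcal P_m$. Let $\mathcal B_{i,m}$ be the algebra with unit $\Pi$ generated by the $D\xi_{i,p}(Y)$ with $Y\in\mathcal P_m$. In this proof, scalar coefficients may be bounded sequences in $n$. We set $\mathcal P_{-1}=\{0\}$, so that $\mathrm A_{-1}$ is trivial. Write $W\equiv W'$ if $\|W-W'\|$ is moderate and $\|W-W'\|_2\to0$ in probability. This relation is preserved under multiplication by maps of moderate norm.

\noindent\emph{Step 1: consequences of $\mathrm A_m$.}
The maps $p[L_A,R_A]$ with $A\in\HH_n$ preserve $\HH_n$, and hence preserve the range of $\Pi$ up to rank one. Thus each $b\in\mathcal B_{i,m}$ satisfies
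\begin{equation}\label{eq:bS}
b\equiv T_i^*ST_i,\qquad T_ibT_i^*\equiv S\Pi,
\end{equation}
where $S$ is a linear combination of maps $L_PR_Q$, with $P,Q$ products of matrices from $T_i\mathcal P_m$. By $\mathrm A_m$,
$$L_PR_Q\equiv L_{P-\E P}R_Q+(\E\tau P)R_{Q-\E Q}+(\E\tau P)(\E\tau Q)\,\mathrm{id}.$$
By \eqref{eq:trLR} and the Poincar\'e inequality, the scalar terms in $S$ add up to $\omega_n(b)+o(1)$. So $b-\omega_n(b)\Pi\equiv T_i^*S'T_i$, where $S'$ is a linear combination of elementary maps of the kind allowed in Lemma \ref{le:word}.

Let $w$ be an alternating centered product from the algebras $\mathcal B_{j,m}$, with labels $i_1,\dots,i_l$. Up to $\equiv$, the map $T_iwT_i^*$ is a linear combination of products
$$(T_iT_{i_1}^*)S_1(T_{i_1}T_{i_2}^*)S_2\cdots S_l(T_{i_l}T_i^*).$$
If $i_1=i$, the initial factor is $\Pi S_1$. It can be removed when bounding $\kappa$, by \eqref{eq:kappa} and the form of $\Pi$. The same applies at the other end if $i_l=i$. Lemma \ref{le:word} therefore gives
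\begin{equation}\label{eq:red}
\kappa(T_iwT_i^*)\to0\text{ in probability, unless }l=1\text{ and }i_1=i.
\end{equation}
By \eqref{eq:kappa}, it follows that $\omega_n(w)\to0$; in the exceptional case $\omega_n(w)=0$. Thus (ii) follows from (i).

We also record a consequence of \eqref{eq:bS} and \eqref{eq:red}. Every $K$ in the algebra generated by $\mathcal B_{1,m},\dots,\mathcal B_{k,m}$ satisfies
\begin{equation}\label{eq:K}
T_iKT_i^*=S\Pi+W,
\end{equation}
where $S$ is as in \eqref{eq:bS}, $\|W\|$ is moderate, and $\kappa(W)\to0$ in probability.

\noindent\emph{Step 2: $\mathrm A_{m-1}$ implies $\mathrm A_m$.}
Let $P$ be a product of matrices from $T_i\mathcal P_m$. It suffices to show that
\begin{equation}\label{eq:mean}
\E\tau(BP)\to0
\end{equation}
for all deterministic traceless $B$ of bounded norm, since we may take $B=(\E P-(\E\tau P)I)^*$. We use induction on the number of factors of $P$ outside $T_i\mathcal P_{m-1}$. If there are none, $\mathrm A_{m-1}$ applies. Otherwise choose one such factor $T_iY$, and use cyclicity to write $\tau(BP)=\tau((T_iY)H)$.

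All matrices involved are polynomials in a tuple $\bG=(G(h_a))_a$ with orthonormal $h_a$. We realize $\widetilde\bG$ by further orthonormal vectors. Then substitution of $\bG_\theta$ for $\bG$ preserves each space $\mathcal P_l$. Since $\E Y=0$, we can apply \eqref{eq:cov} coordinatewise. It expresses $\E\tau(BP)$ as a sum, over the factorizations $H=H'(T_iY')H''$ at a random factor, of
$$\int_0^1\omega_n\bigl(L_{H'}R_{H''}T_iK_\theta T_i^*\bigr)\dd\theta,\qquad K_\theta=\sum_aD_aY'(\bG)\,D_aY(\bG_\theta)^*.$$
Here $D_a$ is the derivative in $G(h_a)$. The integrands are bounded uniformly in $\theta$ and in large $n$.

By the chain rule, $K_\theta$ lies in the algebra generated by the $\mathcal B_{j,m-1}$. So \eqref{eq:K} applies at level $m-1$. By \eqref{eq:kappa} and \eqref{eq:trLR}, for each fixed $\theta$ the integrand is, up to $o(1)$, a linear combination of terms
$$\E\bigl[\tau(H'P')\,\tau(Q'H'')\bigr],$$
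where $P',Q'$ are products of matrices from $T_i\mathcal P_{m-1}$.

Exactly one of the two traces contains $B$. The other can be replaced by its mean, by the Poincar\'e inequality. The trace containing $B$ has the form $\tau(BP'')$, where $P''$ has fewer factors outside $T_i\mathcal P_{m-1}$ than $P$. Its mean tends to zero by the inner induction. Dominated convergence gives \eqref{eq:mean}, and the proof is complete.
\end{proof}

\end{document}
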